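\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\even}{even}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\BB}{\mathbb B}
\newcommand{\one}{\mathbf 1}

\title{Every large $f$-vector is attained by\\ exponentially many shellable spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang proved that there are $2^{\Theta(N^{\lceil D/2\rceil})}$ shellable $D$-spheres with $N$ vertices. We refine this count to each individual $f$-vector: for fixed $D\ge2$, a simplicial $(D+1)$-polytope with $M$ facets shares its $f$-vector with $2^{\Theta(M)}$ combinatorially distinct shellable $D$-spheres. In particular, for all $D\ge3$ there are $2^{\Theta(N^{\lceil D/2\rceil})}$ neighborly shellable $D$-spheres with $N$ vertices. This answers a question of Novik and Zheng.
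\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines, up to a constant factor in the exponent, how many shellable $D$-spheres have a prescribed $f$-vector. We do so by retriangulating part of a Billera--Lee sphere in many ways, none of which changes the face numbers or destroys shellability. Throughout, $D$ is fixed, $\delta:=\lceil D/2\rceil$, and spheres are simplicial and counted up to isomorphism.

There are only $2^{O(N\log N)}$ simplicial polytopes of a given dimension with $N$ vertices \cite{Goodman,Alon}. Spheres are far more numerous. Kalai \cite{Kalai} constructed $2^{\Omega(N^{\lfloor D/2\rfloor})}$ of them, and Nevo, Santos, and Wilson \cite{Nevo} raised this to $2^{\Omega(N^{\delta})}$ for odd $D\ge3$. Lee \cite{Lee} shelled the first family and Yang \cite{Yang} shelled the second. In the other direction, Benedetti and Ziegler \cite{Benedetti} showed that the number of shellable $D$-spheres with $M$ facets is $2^{O(M)}$. From these results Yang concluded that
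\begin{equation}\label{eq:yang}
\#\{\text{shellable $D$-spheres with $N$ vertices}\}=2^{\Theta(N^{\delta})}\qquad\text{for all } D\ge3 .
\end{equation}

How are these spheres distributed among the possible $f$-vectors? The case that has received the most attention is the largest $f$-vector, which belongs to the \emph{neighborly} spheres, those in which any $\delta$ vertices form a face. Padrol \cite{Padrol} found $2^{\Omega(N\log N)}$ neighborly spheres for every $D\ge3$, and Novik and Zheng \cite{NZ} found $2^{\Omega(N^{\lfloor D/2\rfloor})}$ for $D\ge4$. For even $D$, the spheres of Novik and Zheng were recently shown to be shellable by Grisales G\'omez \cite{Grisales}. For odd $D$, these bounds fall well short of \eqref{eq:yang}. Novik and Zheng \cite[Section 4]{NZsurvey} asked whether there are $2^{\Omega(N^\delta)}$ neighborly $D$-spheres, shellable or not.

We prove that the Benedetti--Ziegler bound is attained, up to the constant in the exponent, by every $f$-vector separately. Let $s_{\rm shell}(f)$ be the number of shellable spheres with $f$-vector $f$.

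\begin{theorem}\label{thm:main}
For every $D\ge2$ there is a constant $M_0$ with the following property. Let $f=(f_0,\dots,f_D)$ be the $f$-vector of a simplicial $(D+1)$-polytope with $f_D\ge M_0$, and let $(g_0,\dots,g_\delta)$ be its $g$-vector. Then
\[
\log_2 s_{\rm shell}(f)\ \ge\ \frac{\max_i g_i}{8\delta(\delta+1)} .
\]
Consequently $s_{\rm shell}(f)=2^{\Theta(f_D)}$, where the implied constants depend only on $D$.
\end{theorem}

By the $g$-theorem for spheres \cite{Adiprasito,PP}, which our proof does not use, every simplicial sphere has the $f$-vector of a polytope. Taking the $f$-vector of the cyclic polytope answers the question of Novik and Zheng.

\begin{corollary}\label{cor:main}
For all $D\ge3$, the number of neighborly shellable $D$-spheres with $N$ vertices is $2^{\Theta(N^{\lceil D/2\rceil})}$.
\end{corollary}

Thus the lower bound in \eqref{eq:yang} already holds for neighborly spheres. For $D=3$, the corollary raises the known number of neighborly spheres from $2^{\Omega(N\log N)}$ to $2^{\Omega(N^2)}$. For odd $D\ge11$, our exponent even exceeds the exponent $2N^\delta/(3\delta^{\delta+1})$ given in \cite{Nevo} for unrestricted spheres, by a factor that grows exponentially with $D$. The corollary does not settle Kalai's conjecture \cite[Section 6.3]{Kalai} that the logarithms of the numbers of neighborly spheres and of all spheres are asymptotically equal.

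Our construction builds on two earlier ones. Replacing linearly many diagonal bands of facets by cones is the idea of Nevo, Santos, and Wilson \cite{Nevo}. The bands we use, which lie between an order ideal and its translate, come from Novik and Zheng \cite{NZ}, who cone one such band to get a neighborly sphere. What is new is a way to cone linearly many of them, using existing vertices as apexes, so that the $f$-vector is unchanged. As in \cite{Yang}, we shell the result layer by layer and exhibit the minimal new faces.

Section \ref{sec:prelim} collects the facts we need about shellings, cyclic polytopes, and the Billera--Lee spheres. Section \ref{sec:ball} constructs many shellable balls with a common boundary and $f$-vector. Section \ref{sec:sphere} inserts them into the Billera--Lee spheres and ends with the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

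\subsection{Basic definitions}

We write $[a,b]$ for an interval of integers, and refer to \cite{Ziegler} for links, stars, joins, and polytopes. A pure complex $\Gamma$ is identified with its set of facets, and also with the sum of its facets as a chain over $\mathbb Z/2$. Thus $|\Gamma|$ is the number of facets, $+$ is the symmetric difference of sets of facets, and $\partial$ is the boundary operator. The boundary of a vertex is the empty face, so that $\partial(\Gamma*\Gamma')=\partial\Gamma*\Gamma'+\Gamma*\partial\Gamma'$. For a ball, $\partial\Gamma$ is the usual boundary complex. Unions and inclusions of complexes refer to all of their faces.

Put $d:=D+1$, so that $\delta=\lfloor d/2\rfloor$. The $h$-vector of a $(d-1)$-dimensional complex is defined by $\sum_i h_it^{d-i}=\sum_i f_{i-1}(t-1)^{d-i}$. For a sphere, $h_i=h_{d-i}$, and the $g$-vector is given by $g_0=1$ and $g_i=h_i-h_{i-1}$ for $1\le i\le\delta$. It determines the $f$-vector, and
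\begin{equation}\label{eq:fg}
f_0=g_1+d+1,\qquad f_D=\sum_i h_i\le(d+1)(\delta+1)\max_i g_i .
\end{equation}

\begin{definition}\label{def:shelling}
Let $\Gamma$ be a complex, let $F_1,\dots,F_s$ be sets of equal size, and let $\Gamma_i$ be generated by $\Gamma$ and $F_1,\dots,F_i$. The sequence is a \emph{shelling over $\Gamma$} if there are subsets $X(F_i)\subseteq F_i$ such that
\begin{itemize}
\item[(S1)] $F_i\setminus v$ is a face of $\Gamma_{i-1}$ for every $v\in X(F_i)$;
\item[(S2)] $X(F_i)$ is not a face of $\Gamma_{i-1}$.
\end{itemize}
The faces added at step $i$ are then exactly the sets $G$ with $X(F_i)\subseteq G\subseteq F_i$. We call $X(F_i)$ the \emph{minimal new face} of $F_i$.
\end{definition}

When $\Gamma$ has no faces, this is an ordinary shelling, and $h_j$ is the number of minimal new faces of size $j$. Links in a shellable complex are shellable. The boundary of a simplicial polytope has a shelling in which the facets containing a prescribed nonempty face come last: reverse a Bruggesser--Mani line shelling that begins with those facets \cite{Mani}, \cite[Section 8.2]{Ziegler}.

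\begin{lemma}\label{lem:recognize}
Let $\Gamma$ be a ball or a sphere. Let $\Gamma'$ be a shellable complex of the same dimension, with the same $h$-vector and with $\partial\Gamma'=\partial\Gamma$. Then $\Gamma'$ is a ball or a sphere, respectively.
\end{lemma}
\begin{proof}
The two complexes have the same $f$-vector, and so the same number of incidences between ridges and facets. In $\Gamma$, the ridges in $\partial\Gamma$ lie in one facet and the others lie in two. In $\Gamma'$, by parity, the ridges in $\partial\Gamma'$ lie in at least one facet and the others lie in at least two. Hence equality holds for every ridge of $\Gamma'$. By a theorem of Danaraj and Klee \cite{Danaraj}, a shellable complex whose ridges lie in at most two facets is a sphere if all its ridges lie in two facets, and is a ball otherwise.
\end{proof}

\subsection{Squeezed balls and cyclic polytopes}

A set of integers is \emph{sparse} if no two of its elements are consecutive. We identify a sparse $k$-set with the increasing tuple $x=(x_1,\dots,x_k)$, and put
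\[
x+\one:=(x_1+1,\dots,x_k+1),\qquad \sigma(x):=x\cup(x+\one),\qquad \textstyle\sum x:=x_1+\dots+x_k .
\]
We call $\{x_i,x_i+1\}$ the $i$-th \emph{pair} of $\sigma(x)$. Note that a pair contains at most one element of any sparse set.

Let $\F_k[a,b]$ be the poset of sparse $k$-sets $x$ with $\sigma(x)\subseteq[a,b]$, ordered componentwise. An \emph{ideal} is a downward closed subset. For an ideal $I$, let $B(I)$ be the complex with facets $\sigma(x)$, $x\in I$. Write $B_k[a,b]:=B(\F_k[a,b])$, with $B_0[a,b]=\{\emptyset\}$.

A ridge of $\sigma(x)$ has exactly one maximal run of consecutive integers of odd length. It therefore lies in exactly two sets of the form $\sigma(y)$, obtained by extending this run to the left or to the right. For the ridge $\sigma(x)\setminus(x_i+1)$, the odd run ends at $x_i$, and the second set has $y<x$. For the ridge $\sigma(x)\setminus x_i$, the odd run starts at $x_i+1$, and the second set has $y>x$.

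\begin{lemma}[Kalai \cite{Kalai}]\label{lem:kalai}
For a nonempty ideal $I$ of $\F_k[a,b]$, the complex $B(I)$ is a ball. Every linear extension of $I$ is a shelling of it, with $X(\sigma(x))=\{x_i+1: x_i>a+2(i-1)\}$.
\end{lemma}
\begin{proof}
If $x_i>a+2(i-1)$, the odd run of $\sigma(x)\setminus(x_i+1)$ does not start at $a$. Extending it to the left gives an earlier facet, which proves (S1). The indices $i$ with $x_i>a+2(i-1)$ form a final segment of $[1,k]$. If $X(\sigma(x))\subseteq\sigma(y)$, the elements of $X(\sigma(x))$ lie in distinct pairs of $\sigma(y)$, so $y_i\ge x_i$ for these indices. For the other indices $x_i$ is as small as possible. Thus $y\ge x$, which proves (S2). Every ridge lies in at most two facets and $\partial B(I)\neq0$, so $B(I)$ is a ball by \cite{Danaraj}.
\end{proof}

For an interval $W$ with $|W|>j\ge1$, let $C(W,j)$ be the convex hull of the points $(w,w^2,\dots,w^j)$, $w\in W$. We identify each $w$ with its point. A \emph{triangulation} of $C(W,j)$ is a geometric triangulation with vertices in $W$. Call a facet $\rho$ of $C(W,j)$ \emph{even} (\emph{odd}) if every $w\in W\setminus\rho$ exceeds an even (odd) number of elements of $\rho$. By Gale's evenness condition, each facet is of one of these types. Let $E_{\even}$ and $E_{\odd}$ be the complexes they generate. For $\tau=\{t_1<t_2<\cdots\}$, put $\odd(\tau):=\{t_1,t_3,\dots\}$ and $\even(\tau):=\{t_2,t_4,\dots\}$.

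The next lemma is a form of Rambau's stacking order on triangulations of cyclic polytopes \cite{Rambau}. We include a proof because we need the minimal new faces.

\begin{lemma}\label{lem:rambau}
Let $T$ be a triangulation of $C(W,j)$. Order its facets $\tau=\{t_1<\dots<t_{j+1}\}$ lexicographically by $(t_1,-t_2,t_3,-t_4,\dots)$. This order is a shelling over $E_{\odd}$ with $X(\tau)=\even(\tau)$. The reverse order is a shelling over $E_{\even}$ with $X(\tau)=\odd(\tau)$.
\end{lemma}
\begin{proof}
For a $j$-subset $\rho\subseteq W$, let $\lambda_\rho$ be the affine function on $\mathbb R^j$ whose value at $(w,\dots,w^j)$ is $\prod_{r\in\rho}(r-w)$. Each $\lambda_\rho$ strictly increases in the direction $u:=(0,\dots,0,(-1)^j)$. The sign of $\lambda_{\tau\setminus t_i}$ at $t_i$ is $(-1)^{i-1}$. Hence the barycentric coordinate of $t_i$ in $\tau$ increases along $u$ if $i$ is odd, and decreases if $i$ is even.

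Take a point $z$ in the relative interior of a face $G$ of $T$, and a small $\varepsilon>0$. The point $z+\varepsilon u$ lies outside $C(W,j)$ exactly when $G\in E_{\odd}$. It lies in a facet $\tau$ exactly when $\even(\tau)\subseteq G\subseteq\tau$, and then it is interior to $\tau$. So $E_{\odd}$ and the intervals $\{G:\even(\tau)\subseteq G\subseteq\tau\}$ partition the faces of $T$.

Let $\rho=\tau\setminus t_i$ with $i$ even, and suppose $\rho\notin E_{\odd}$. By the partition, $\rho=\tau'\setminus t'_{i'}$ for some facet $\tau'$ and some odd $i'$. Append $+\infty$ to $\rho$ as its $(j+1)$-st entry. Then $\tau$ first differs from $\rho$ in the even position $i$, and $\tau'$ first differs from $\rho$ in the odd position $i'$. In both cases the entry of $\rho$ is the larger one. So $\tau'<\rho<\tau$ in our order, which proves (S1). By induction, each initial segment of the order generates, together with $E_{\odd}$, the union of $E_{\odd}$ and the corresponding intervals. The intervals are disjoint, so (S2) holds. The second statement follows in the same way with $-u$ in place of $u$.
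\end{proof}

\subsection{The Billera--Lee spheres}

A vector $g=(g_0,\dots,g_\delta)$ is an \emph{$M$-sequence} if some nonempty set of monomials, closed under taking divisors, has $g_i$ members of each degree $i$. The $g$-vector of a simplicial $d$-polytope is an $M$-sequence \cite{Stanley}. For $0\le i\le\delta$, let
\[
\E_i:=\{[1,d+1-2i]\cup\sigma(x):\ x\text{ is a sparse $i$-set with } x_1\ge d+3-2i\}.
\]
Order $\E_i$ reverse lexicographically, so that $F$ precedes $F'$ if the largest element of their symmetric difference is in $F'$. The members of $\E_i$ contained in $[1,d+1+p]$ form an initial segment of size $\binom{p+i-1}{i}$. Let $\BB(g)$ be the complex generated by the first $g_i$ members of $\E_i$, for all $i$.

\begin{theorem}[Billera and Lee \cite{BL}; see also {\cite[Section 3.2]{CSS}}]\label{thm:BL}
Let $g$ be an $M$-sequence. Then $\BB(g)$ is a $d$-ball whose facets form an ideal of $\bigcup_i\E_i$ in the componentwise order. Its boundary $\partial\BB(g)$ is the boundary complex of a simplicial $d$-polytope with $g$-vector $g$.
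\end{theorem}

We also use the following truncation. For $q\ge1$, put
\begin{equation}\label{eq:trunc}
g^{[q]}_i:=\min\Big\{g_i,\binom{q+i-1}{i}\Big\}.
\end{equation}
By Macaulay's theorem, $g$ is realized by the first $g_i$ monomials of each degree in reverse lexicographic order. Keeping only those in the first $q$ variables shows that $g^{[q]}$ is an $M$-sequence. The facets of $\BB(g^{[q]})$ are the facets of $\BB(g)$ contained in $[1,d+1+q]$.

\section{The shellability of the balls $Q$}\label{sec:ball}

\subsection{Overview}

Most of the work goes into the following statement.

\begin{proposition}\label{prop:balls}
Fix $k\ge2$, and let $a+2k-1\le c<b$ with $b-c$ sufficiently large. There is a family $\mathcal Q$ of distinct balls with vertices in $[a,b]$ such that
\[
\log_2|\mathcal Q|\ \ge\ \frac{e^{-2}-o(1)}{k(k+1)}\cdot\frac{(b-c)^k}{k!}\qquad\text{as } b-c\to\infty ,
\]
and every $Q\in\mathcal Q$ has the following properties.
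\begin{enumerate}
\item $Q$ has the same boundary and the same $h$-vector as $B_k[a,b]$.
\item $Q$ contains $B_k[a,c]$. Its other facets have a shelling over $B_k[a,c]$ in which every minimal new face has a vertex larger than $c$.
\end{enumerate}
\end{proposition}

After a translation, we work with $B_k[a,n]$, where $n\ge2k$ and $a\le-m-1$ for some $m\ge1$. The vertices $o_t:=t-m$, for $0\le t\le m$, will serve as apexes. Put
\[
\F:=\F_k[0,n],\qquad A_0:=B_{k-1}[1,n],\qquad K:=B(\{x\in\F_k[a,n]: x_1<-m\text{ or }x_2\le0\}).
\]
The index set of $K$ is an ideal. Sorting the remaining facets by $x_1$ gives
\begin{equation}\label{eq:split}
B_k[a,n]=K+\sum_{t=1}^m\{o_{t-1},o_t\}*A_0+B(\F).
\end{equation}
We leave $K$ alone and rebuild the rest. The plan is to sweep through $B(\F)$ along a growing ideal $I$. The front of the sweep is the \emph{layer}
\[
T(I):=0*A_0+\partial B(I).
\]
Write $T(I)=0*A(I)+U(I)$, where $U(I)$ consists of the facets that miss the vertex $0$. For a face or complex on $[0,n]$, a superscript $(t)$ means that the vertex $0$ is renamed $o_t$. The apexes take turns playing the role of $0$. When $o_t$ takes over, we skip a band of facets of $B(\F)$ and fill the gap with a cone from $o_t$.

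\begin{definition}
A chain $I_1\subseteq J_1\subseteq I_2\subseteq\dots\subseteq I_m\subseteq J_m$ of ideals of $\F$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\{x\in J_t: x_1\ge1\}=I_t+\one\qquad\text{for } 1\le t\le m .
\end{equation}
We also set $J_0:=\emptyset$ and $I_{m+1}:=\F$.
\end{definition}

Given an admissible chain, let $Q$ be the complex whose facets are listed in Table \ref{tab:order}. If all $I_t$ and $J_t$ with $1\le t\le m$ are empty, then $Q=B_k[a,n]$ by \eqref{eq:split}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\hline
\multicolumn{4}{l}{Begin with a shelling of $K$ from Lemma \ref{lem:kalai}, followed by Step 4 for $t=0$.}\\
\multicolumn{4}{l}{Then perform Steps 1--4 for $t=1,\dots,m$ in turn.}\\
\hline
Step & Facets & Order & Minimal new face\\
\hline
1 & $\{o_{t-1},o_t\}\cup\alpha$, \ $\alpha\in A(I_t)$ & Lemma \ref{lem:orders}(b) & $o_t\cup\even(\alpha)$\\
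2 & $o_t\cup\tau$, \ $\tau\in U(I_t)$ & Lemma \ref{lem:orders}(c) & $o_t\cup\even(\tau)$\\
3 & $o_t\cup\tau$, \ $\tau\in U(J_t)$ & Lemma \ref{lem:orders}(d) & $\odd(\tau)$\\
4 & $\sigma(x)^{(t)}$, \ $x\in I_{t+1}\setminus J_t$ & any linear extension & $x+\one$\\
\hline
\end{tabular}
\caption{A shelling of $Q$.}\label{tab:order}
\end{table}

\begin{example}
Let $k=2$, $m=1$, $n=5$, and $a=-2$, and write $\bar1=-1$ and $\bar2=-2$. Take $I_1=\{(0,2)\}$ and $J_1=\{(0,2),(0,3),(1,3)\}$. The layers are triangulations of a hexagon:
\[
T(I_1)=\{013,034,045,123\},\qquad T(J_1)=\{014,045,124,234\}.
\]
The five facets of $K$ are those of $\bar2\bar1*B_1[0,5]$. After them, the table lists
\[
\bar1123;\qquad \bar1013,\ \bar1034,\ \bar1045;\qquad 0123;\qquad 0234,\ 0124;\qquad 0145,\ 1245,\ 2345 .
\]
The minimal new faces are the edges $13$; $03,04,05$; $02$; $24,14$; $15,25,35$. Like $B_2[-2,5]$, this ball has $15$ facets and contains all possible edges.
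\end{example}

We describe the layers in Section \ref{subsec:layers}, verify the shelling in Section \ref{subsec:minimal}, and count the balls in Section \ref{subsec:count}.

\subsection{The layers}\label{subsec:layers}

The layers are triangulations of an even-dimensional cyclic polytope. Describing such triangulations by their sparse $k$-sets goes back to Oppermann and Thomas \cite{OT}; we prove the little that we need.

\begin{lemma}\label{lem:layers}
Let $I$ be an ideal of $\F$.
\begin{enumerate}
\item[(a)] If $x$ is minimal in $\F\setminus I$, then $T(I\cup\{x\})$ is obtained from $T(I)$ by removing the $k$ facets $\sigma(x)\setminus(x_i+1)$ and adding the $k$ facets $\sigma(x)\setminus x_i$.
\item[(b)] $T(I)$ is a triangulation of $C([0,n],2k-2)$, and $|A(I)|+|U(I)|=|A_0|$.
\item[(c)] A sparse $k$-set $z\subseteq[1,n]$ is a face of $T(I)$ if and only if $z-\one\in I$ and $z\notin I$.
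\end{enumerate}
\end{lemma}
\begin{proof}
(a) A ridge of $\sigma(x)$ is a facet of $0*A_0$ exactly when its odd run starts at $0$. So either $\sigma(x)\setminus(x_i+1)$ is a facet of $0*A_0$ and lies in no other facet of $B(\F)$, or it is not a facet of $0*A_0$ and lies in exactly one facet of $B(I)$. In both cases its coefficient in $T(I)$ is $1$. The ridge $\sigma(x)\setminus x_i$ is not a facet of $0*A_0$ and lies in no facet of $B(I)$, so its coefficient is $0$. Adding $\partial\sigma(x)$ gives the claim.

(b) The facets of $C([0,n],2k-2)$ that miss $0$ are those of $A_0$, so $T(\emptyset)=0*A_0$ is a triangulation. The $2k$ points of $\sigma(x)$ form a circuit in $\mathbb R^{2k-2}$, with Radon partition $(x,\,x+\one)$. The two families in (a) are the two triangulations of this circuit. So (a) is a geometric flip. It takes a triangulation to a triangulation with the same number of facets.

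(c) Among faces of size $k$, this flip destroys only $x$ and creates only $x+\one$. The layer $T(\emptyset)$ contains no sparse $k$-subset of $[1,n]$. Hence $z$ appears when $z-\one$ joins the ideal, and disappears when $z$ does.
\end{proof}

\begin{lemma}\label{lem:orders}
Let $I$ be an ideal of $\F$, and put $E:=1*B_{k-2}[2,n]$.
\begin{enumerate}
\item[(a)] $\partial A(I)=\partial A_0$ and $\partial U(I)=A(I)+A_0$. In particular, $A(I)\cup U(I)=A_0\cup U(I)$.
\item[(b)] $A(I)$ has a shelling over $E$ with $X(\alpha)=\even(\alpha)$.
\item[(c)] $U(I)$ has a shelling over $A(I)$ with $X(\tau)=\even(\tau)$.
\item[(d)] $U(I)$ has a shelling over $A_0$ with $X(\tau)=\odd(\tau)$. These minimal new faces are exactly the sparse $k$-subsets of $[1,n]$ that are faces of $T(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The identity $\partial T(I)=\partial(0*A_0)$ reads
\[
A(I)+0*\partial A(I)+\partial U(I)=A_0+0*\partial A_0 .
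\]
Separate the terms that contain $0$ from those that do not.

(b) The map $(y_1,\dots,y_{2k-2})\mapsto(y_2/y_1,\dots,y_{2k-2}/y_1)$ identifies the vertex figure of $C([0,n],2k-2)$ at $0$ with $C([1,n],2k-3)$. So $A(I)=\lk_{T(I)}0$ is a triangulation of the latter polytope, whose odd facets are those of $E$. Apply Lemma \ref{lem:rambau}.

(c) Apply Lemma \ref{lem:rambau} to $T(I)$. The facets containing $0$ come first, and every odd facet of the polytope contains $0$. So the remaining facets form a shelling over the star of $0$. As they miss $0$, they also form a shelling over its link.

(d) The reverse order begins with $U(I)$ and is a shelling over $E_{\even}=B_{k-1}[0,n]\supseteq A_0$. If a ridge of $U(I)$ lies in $E_{\even}$, it is a facet of $E_{\even}$ missing $0$, and so lies in $A_0$. This gives the shelling over $A_0$. Each $\odd(\tau)$ is a sparse $k$-subset of $[1,n]$. Conversely, a sparse $k$-subset of $[1,n]$ in $T(I)$ lies in $A_0\cup U(I)$ by (a), but not in $A_0$. It is thus a new face at some step, and by its size it is the minimal one.
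\end{proof}

\subsection{Minimal new faces of the shelling}\label{subsec:minimal}

\begin{lemma}\label{lem:shelling}
For every admissible chain, Table \ref{tab:order} is a shelling of $Q$ with the stated minimal new faces.
\end{lemma}
\begin{proof}
We first check (S1). Along the way we show that, throughout Step 4 for a given $t$, the complex built so far contains $T(I)^{(t)}$. Here $I$ is the current ideal, which grows from $J_t$ to $I_{t+1}$. This holds at the start of Step 4 for $t=0$, because $T(\emptyset)^{(0)}=o_0*A_0$ and $\{o_0-1,o_0\}*A_0\subseteq K$.

\emph{Step 4.} By Lemma \ref{lem:layers}(a), the ridges $\sigma(x)^{(t)}\setminus(x_i+1)$ lie in $T(I)^{(t)}$. By the same lemma, the complex contains $T(I\cup\{x\})^{(t)}$ once $\sigma(x)^{(t)}$ is added.

\emph{Step 1.} The layer $T(I_t)^{(t-1)}$ is already present. Deleting $o_t$ gives its facet $o_{t-1}\cup\alpha$. For $v\in\even(\alpha)$, the set $\alpha\setminus v$ lies in an earlier facet of $A(I_t)$ or in $E$. So it suffices to see that $\{o_{t-1},o_t\}*E\subseteq K$. Add the vertex $0$ to a facet of this join if $t<m$, and the vertex $-2$ if $t=m$. The result is a set $\sigma(x)$ with $x_2=0$, which is a facet of $K$.

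\emph{Step 2.} Deleting $o_t$ gives $\tau$, which is a facet of $T(I_t)^{(t-1)}$. For $v\in\even(\tau)$, the set $\tau\setminus v$ lies in an earlier facet of $U(I_t)$ or in $A(I_t)$, and $o_t*A(I_t)$ was added in Step 1. After Step 2 the complex contains $o_t*(A(I_t)\cup U(I_t))$, and hence contains $o_t*A_0$ by Lemma \ref{lem:orders}(a).

\emph{Step 3.} For $v\in\odd(\tau)$, the set $\tau\setminus v$ lies in an earlier facet of $U(J_t)$ or in $A_0$, so (S1) holds. After Step 3 the complex contains $o_t*(A_0\cup U(J_t))$. By Lemma \ref{lem:orders}(a) it then contains $T(J_t)^{(t)}$, as Step 4 requires.

We turn to (S2). All the sets in the last column of the table have size $k$. A shelling step whose minimal new face has size $k$ adds no other face of size $k$. By induction, it is therefore enough to show that these sets are pairwise distinct and that none is a face of $K$.

The sets from Steps 1 and 2 have the form $o_t\cup G$, where $t\ge1$ and $G$ is a sparse $(k-1)$-subset of $[2,n]$. For fixed $t$ they are distinct by Lemma \ref{lem:orders}(b) and (c). Suppose a facet $\sigma(x)$ of $K$ contains $o_t$. Then $x_2\le0$, since a facet with $x_1<-m$ and $x_2\ge1$ misses $[o_1,o_m]$. So at most $k-2$ of its pairs meet $[2,n]$, and it cannot contain $G$.

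The sets from Steps 3 and 4 are sparse $k$-subsets of $[1,n]$. They are not faces of $K$, since the first pair of each facet of $K$ misses $[1,n]$. By Lemmas \ref{lem:orders}(d) and \ref{lem:layers}(c), Step 3 contributes the sparse $k$-sets $z\subseteq[1,n]$ with $z-\one\in J_t$ and $z\notin J_t$. By \eqref{eq:adm}, the condition $z\notin J_t$ is equivalent to $z-\one\notin I_t$. So Step 3 contributes $x+\one$ for $x\in J_t\setminus I_t$, while Step 4 contributes $x+\one$ for $x\in I_{t+1}\setminus J_t$. Altogether, each $x\in\F$ is used exactly once.
\end{proof}

\begin{lemma}\label{lem:ball}
For every admissible chain, $Q$ is a ball with the same boundary and $h$-vector as $B_k[a,n]$.
\end{lemma}
\begin{proof}
For each $t$, Steps 1 and 2 add $|A_0|$ facets, by Lemma \ref{lem:layers}(b). By the last paragraph of the previous proof, Steps 3 and 4 add $|\F|$ facets in total. All of these facets have minimal new faces of size $k$. So the $h$-vector of $Q$ does not depend on the chain.

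By Lemma \ref{lem:orders}(a), the chains added in the four steps have the following boundaries:
\begin{align*}
\text{Step 1:}&\quad o_{t-1}*A(I_t)+o_t*A(I_t)+\{o_{t-1},o_t\}*\partial A_0,\\
\text{Step 2:}&\quad U(I_t)+o_t*A(I_t)+o_t*A_0,\\
\text{Step 3:}&\quad U(J_t)+o_t*A(J_t)+o_t*A_0,\\
\text{Step 4:}&\quad T(J_t)^{(t)}+T(I_{t+1})^{(t)}.
\end{align*}
The first three add up to $T(I_t)^{(t-1)}+T(J_t)^{(t)}+\{o_{t-1},o_t\}*\partial A_0$. The sum over all $t$ telescopes to
\[
\partial Q=\partial K+T(\emptyset)^{(0)}+T(\F)^{(m)}+\sum_{t=1}^m\{o_{t-1},o_t\}*\partial A_0 ,
\]
which does not depend on the chain either. The chain of empty ideals gives $B_k[a,n]$, so Lemma \ref{lem:recognize} completes the proof.
\end{proof}

\subsection{The number of balls}\label{subsec:count}

\begin{proof}[Proof of Proposition \ref{prop:balls}]
Let $r$ be the largest integer with $r+2\lceil r/(k+1)\rceil+2\le b-c$, so that $r=\frac{k+1}{k+3}(b-c)-O(1)$. Put $m:=\lceil r/(k+1)\rceil$ and $n:=r+m+1$. Translate so that $b=n$. Then $a\le c\le-m-1$.

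There are $\binom{r-k+1}{k}$ sparse $k$-subsets of $[1,r]$, and their sums lie in $[1,k(k+1)m]$. This interval splits into $k(k+1)$ arithmetic progressions of length $m$ and difference $k+1$. For one of these progressions, say $s_1<\dots<s_m$, the set $\mathcal Z$ of sparse $k$-subsets of $[1,r]$ with sum in $\{s_1,\dots,s_m\}$ satisfies
\[
|\mathcal Z|\ \ge\ \frac1{k(k+1)}\binom{r-k+1}{k}\ \ge\ \frac{e^{-2}-o(1)}{k(k+1)}\cdot\frac{(b-c)^k}{k!}.
\]
Here we used $\big(\frac{k+1}{k+3}\big)^k>e^{-2}$. For each $Z\subseteq\mathcal Z$, put $Z_t:=\{x\in Z:\sum x=s_t\}$ and
\begin{align*}
I_t&:=\{x\in\F:\textstyle\sum x<s_t,\ x_k\le r+t-1\}\cup Z_t,\\
J_t&:=\{x\in\F:\textstyle\sum x<s_t+k,\ x_k\le r+t\}\cup(Z_t+\one).
\end{align*}
These are ideals, since any element strictly below a member of $Z_t$ or of $Z_t+\one$ belongs to the first set of the respective union. They form a chain, since $s_t+k<s_{t+1}$. They satisfy \eqref{eq:adm}, since $r+t\le n-1$. So each $Z$ gives a ball $Q$, which has property 1 by Lemma \ref{lem:ball}.

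Different sets $Z$ give different balls. Indeed, let $x\in\mathcal Z$ have sum $s_t$. If $x\in Z$, then $x\in I_t\setminus J_{t-1}$, and $\sigma(x)$ is listed in Step 4 for $t-1$. If $x\notin Z$, then $x\in J_t\setminus I_t$, and $\sigma(x)$ is not a facet of $Q$.

For property 2, shell $K$ along a linear extension that begins with the ideal $\F_k[a,c]$. Every other facet $\sigma(x)$ of $K$ has $x_k+1>c\ge a+2k-1$, so its minimal new face contains $x_k+1$. The minimal new faces in Steps 1--4 have all their vertices in $[-m,n]$, and $-m>c$.
\end{proof}

\section{The shellability of the spheres $S_Q$}\label{sec:sphere}

Let $f$ and $g$ be as in Theorem \ref{thm:main}, and put $N:=f_0$ and $\gamma:=\max_i g_i$. By \eqref{eq:fg}, $\gamma$ is large when $f_D$ is large. All asymptotic notation in this section refers to $\gamma\to\infty$, with constants depending only on $D$.

Choose $k\ge1$ with $g_k=\gamma$. Let $q$ be the least positive integer with $\binom{q+k}{k+1}\ge\gamma$, and put $c:=d+1+q$. Then $q=O(\gamma^{1/(k+1)})$, and
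\begin{equation}\label{eq:high}
g_i\le\gamma\le\binom{q+i-1}{i}\qquad\text{for all } i>k .
\end{equation}
Set $\BB:=\BB(g)$ and $\BB_0:=\BB(g^{[q]})$. By Theorem \ref{thm:BL}, both $S:=\partial\BB$ and $S_0:=\partial\BB_0$ are boundaries of polytopes.

Suppose first that $k\ge2$. Define $p$ by $\binom{p+k-1}{k}\le\gamma<\binom{p+k}{k}$, so that $p^k/k!=(1+o(1))\gamma$ and $q=o(p)$. Put
\[
\Delta:=[1,d+1-2k],\qquad a:=d+2-2k,\qquad b:=d+1+p .
\]
Then $a+2k-1\le c<b$, and we may take a family $\mathcal Q$ as in Proposition \ref{prop:balls}.

A member of $\E_i$ contains $\Delta$ if and only if $i\le k$. The members that do are exactly the sets $\Delta\cup\sigma(x)$, where $x$ is a sparse $k$-set with $x_1\ge a$. So, by Theorem \ref{thm:BL}, the link $Y:=\lk_{\BB}\Delta$ equals $B(I)$ for an ideal $I$ of $\F_k[a,N]$. By the choice of $p$, the set $\Delta\cup[b-2k+1,b]\in\E_k$ is a facet of $\BB$. Hence $I$ contains the largest element of $\F_k[a,b]$, and $Y\supseteq B_k[a,b]$. In particular, $Y_0:=\lk_{\BB_0}\Delta$ equals $B_k[a,c]$.

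By \eqref{eq:high}, every facet of $\BB$ outside $\BB_0$ contains $\Delta$. That is, $\BB=\BB_0+\Delta*(Y+Y_0)$. The facets of $S_0$ that contain $\Delta$ are those of $\Delta*\partial Y_0$. Let $H$ consist of the other facets of $S_0$. Taking boundaries, we get
\[
S=H+\partial\Delta*(Y+Y_0)+\Delta*\partial Y .
\]
The complex $H$ is shellable, since $S_0$ has a shelling in which the facets containing $\Delta$ come last. The complex $\partial Y=\lk_S\Delta$ is shellable as well. For $Q\in\mathcal Q$, let $Y_Q$ be obtained from $Y$ by replacing $B_k[a,b]$ with $Q$, and define
\[
S_Q:=H+\partial\Delta*(Y_Q+Y_0)+\Delta*\partial Y .
\]
The three summands have no facet in common: only the facets of the third contain $\Delta$, and those of the second have a vertex larger than $c$, unlike those of $H$.

\begin{lemma}\label{lem:YQ}
$Y_Q$ is a ball with the same boundary and $h$-vector as $Y$. Its facets outside $Y_0$ have a shelling over $Y_0$ in which every minimal new face has a vertex larger than $c$.
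\end{lemma}
\begin{proof}
Begin with the shelling of $Q$ over $Y_0$ from Proposition \ref{prop:balls}. Continue with the facets of $Y$ outside $B_k[a,b]$, along a linear extension, with the minimal new faces of Lemma \ref{lem:kalai}. Each of these minimal new faces has a vertex larger than $b$, so (S2) holds as it does in $Y$. If one of these facets has a ridge in $B_k[a,b]$, that ridge lies in $\partial B_k[a,b]=\partial Q$. So (S1) holds too. Thus $Y_Q$ is shellable. It has the boundary and $h$-vector of $Y$ by property 1 of Proposition \ref{prop:balls}, and it is a ball by Lemma \ref{lem:recognize}.
\end{proof}

\begin{proposition}\label{prop:sphere}
For every $Q\in\mathcal Q$, the complex $S_Q$ is a shellable $D$-sphere with $f$-vector $f$.
\end{proposition}
\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(*)$] If $\rho$ is a facet of $\partial Y_0$ and $w\in\Delta$, then $(\Delta\setminus w)\cup\rho$ is a face of $H$.
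\end{itemize}
Indeed, this set is a ridge of the facet $\Delta\cup\rho$ of $S_0$, and the other facet of $S_0$ containing it misses $w$. Now list the facets of $S_Q$ in three groups.
\begin{enumerate}
\item[(i)] The facets of $H$, in a shelling order.
\item[(ii)] The facets $(\Delta\setminus w)\cup F$, where $F$ is a facet of $Y_Q$ outside $Y_0$ and $w\in\Delta$. Order them first by $F$, as in Lemma \ref{lem:YQ}, and then by increasing $w$. The minimal new face is $[1,w-1]\cup X(F)$.
\item[(iii)] The facets $\Delta\cup\rho$, where $\rho$ runs through a shelling of $\partial Y$. The minimal new face is $\Delta\cup X(\rho)$.
\end{enumerate}

Consider a facet in group (ii). Deleting $w'<w$ gives a subset of the earlier facet $(\Delta\setminus w')\cup F$. For $v\in X(F)$, the ridge $F\setminus v$ lies in an earlier facet of $Y_Q$ outside $Y_0$, or it lies in $Y_0$. In the first case, $(\Delta\setminus w)\cup(F\setminus v)$ lies in an earlier facet of group (ii). In the second case, $F\setminus v\in\partial Y_0$ because $Y_Q$ is a ball, and $(*)$ applies. This proves (S1). For (S2), note that $X(F)$ is not a face of $H$, since it has a vertex larger than $c$. It is not contained in any facet of $Y_Q$ that precedes $F$. Finally, the facets $(\Delta\setminus w')\cup F$ with $w'<w$ do not contain $[1,w-1]$.

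Consider a facet in group (iii). No facet in the first two groups contains $\Delta$, so (S2) follows from the shelling of $\partial Y$. So does (S1) for the vertices of $X(\rho)$. Let $w\in\Delta$. Since $\partial Y=\partial Y_Q$, the face $\rho$ lies in exactly one facet $F$ of $Y_Q$. If $F\notin Y_0$, then $(\Delta\setminus w)\cup\rho$ lies in a facet of group (ii). Otherwise $\rho\in\partial Y_0$, and $(*)$ applies. Hence $S_Q$ is shellable.

The sizes of the minimal new faces show that the $h$-vector of $S_Q$ depends on $Q$ only through the $h$-vector of $Y_Q$, which is that of $Y$. The same shelling argument applies with $B_k[a,b]$ in place of $Q$, and then the complex is $S$. So $S_Q$ and $S$ have the same $h$-vector. Moreover,
\begin{equation}\label{eq:diff}
S_Q+S=\partial\Delta*(Q+B_k[a,b]),
\end{equation}
and the right-hand side is a cycle because $\partial Q=\partial B_k[a,b]$. Thus $\partial S_Q=0$, and Lemma \ref{lem:recognize} shows that $S_Q$ is a sphere.
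\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k\ge2$. Each $S_Q$ has vertex set $[1,N]$, and by \eqref{eq:diff} its facets inside $[1,b]$ determine $Q$. If $S_Q$ is isomorphic to a fixed sphere, these facets are determined by the restriction of the isomorphism to $[1,b]$. Hence an isomorphism class contains $S_Q$ for at most $N^b$ members $Q$ of $\mathcal Q$. Since $N\le\gamma+d+1$ and $b=O(\gamma^{1/2})$, we have $\log_2N^b=o(\gamma)$. Since $b-c=(1-o(1))p$, Propositions \ref{prop:balls} and \ref{prop:sphere} give
\begin{equation}\label{eq:lower}
\log_2 s_{\rm shell}(f)\ \ge\ \frac{e^{-2}-o(1)}{k(k+1)}\,\gamma .
\end{equation}

Now let $k=1$. By \eqref{eq:high}, the sphere $S_0$ has $g$-vector $(1,q,g_2,\dots,g_\delta)$. \emph{Stacking} a facet means replacing it by the cone over its boundary from a new vertex. This operation preserves polytopality, raises $g_1$ by one, and does not change the other $g_i$. We perform $\ell:=\gamma-q$ stackings, with new vertices $w_i:=c+i$. The result is a shellable sphere with $f$-vector $f$.

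The $i$-th stacking is done on a facet $F_i$ chosen as follows. Fix $F_1$, and fix a facet $F_2$ containing $w_1$. For $2\le i\le\ell-1$, let $F_{i+1}:=(F_i\setminus u_i)\cup w_i$, where $u_i$ is either the largest vertex of $F_i$, which is $w_{i-1}$, or the second largest. There are $2^{\ell-2}$ sequences of choices.

We claim that the unlabeled sphere, with $w_\ell$ marked, determines the sequence. Suppose we know the $i$-th sphere and its vertex $w_i$, where $i\ge2$. The neighbors of $w_i$ form $F_i$, and undoing the stacking gives the $(i-1)$-st sphere. In that sphere $w_{i-1}$ has $d$ neighbors. Every other vertex of $F_i$ has more than $d$, because it had at least $d$ before it gained the neighbor $w_{i-1}$. So we can identify $w_{i-1}$, and inductively all the $w_i$. Finally, $u_i=w_{i-1}$ exactly when $w_{i+1}$ and $w_{i-1}$ are not adjacent. This proves the claim. Hence $s_{\rm shell}(f)\ge2^{\ell-2}/N=2^{(1-o(1))\gamma}$, and \eqref{eq:lower} holds for $k=1$ as well.

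Since $e^{-2}>1/8$ and $k\le\delta$, the stated inequality follows from \eqref{eq:lower} once $f_D$ is large enough. By \eqref{eq:fg}, it gives $s_{\rm shell}(f)\ge2^{\Omega(f_D)}$. The matching upper bound is the theorem of Benedetti and Ziegler \cite{Benedetti} that, for fixed $D\ge2$, there are $2^{O(M)}$ shellable $D$-spheres with $M$ facets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A $D$-sphere with $N$ vertices is neighborly if and only if it has the $f$-vector of the cyclic $d$-polytope with $N$ vertices. For this $f$-vector, $g_i=\binom{N-d-2+i}{i}$. So $\max_ig_i=(1+o(1))N^\delta/\delta!$ and $f_D=\Theta(N^\delta)$, and Theorem \ref{thm:main} applies.
\end{proof}

Explicitly, the binary logarithm of the number of neighborly shellable $D$-spheres with $N$ vertices is at least
\[
(1-o(1))\,\frac{N^\delta}{8\delta\,(\delta+1)!}.
\]
The ratio of this exponent to the exponent $2N^\delta/(3\delta^{\delta+1})$ of \cite{Nevo} tends to $3\delta^\delta/(16(\delta+1)!)$ as $N\to\infty$. This limit exceeds $1$ for $\delta\ge6$ and grows exponentially with $\delta$, as claimed in Section \ref{sec:intro}.

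\begin{thebibliography}{99}

\bibitem{Adiprasito} K.~Adiprasito. Combinatorial Lefschetz theorems beyond positivity. arXiv:1812.10454.

\bibitem{Alon} N.~Alon. The number of polytopes, configurations and real matroids. \emph{Mathematika}, 33:62--71, 1986.

\bibitem{Benedetti} B.~Benedetti and G.~M. Ziegler. On locally constructible spheres and balls. \emph{Acta Math.}, 206:205--243, 2011.

\bibitem{BL} L.~J. Billera and C.~W. Lee. A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes. \emph{J. Combin. Theory Ser. A}, 31:237--255, 1981.

\bibitem{Mani} H.~Bruggesser and P.~Mani. Shellable decompositions of cells and spheres. \emph{Math. Scand.}, 29:197--205, 1971.

\bibitem{CSS} G.~Codenotti, F.~Santos, and J.~Spreer. Average Betti numbers of induced subcomplexes in triangulations of manifolds. arXiv:1808.04220.

\bibitem{Danaraj} G.~Danaraj and V.~Klee. Shellings of spheres and polytopes. \emph{Duke Math. J.}, 41:443--451, 1974.

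\bibitem{Goodman} J.~E. Goodman and R.~Pollack. There are asymptotically far fewer polytopes than we thought. \emph{Bull. Amer. Math. Soc.}, 14:127--129, 1986.

\bibitem{Grisales} L.~E. Grisales G\'omez. Shellability of relative squeezed balls and spheres. arXiv:2607.20717.

\bibitem{Kalai} G.~Kalai. Many triangulated spheres. \emph{Discrete Comput. Geom.}, 3:1--14, 1988.

\bibitem{Lee} C.~W. Lee. Kalai's squeezed spheres are shellable. \emph{Discrete Comput. Geom.}, 24:391--396, 2000.

\bibitem{Nevo} E.~Nevo, F.~Santos, and S.~Wilson. Many triangulated odd-dimensional spheres. \emph{Math. Ann.}, 364:737--762, 2016.

\bibitem{NZ} I.~Novik and H.~Zheng. Many neighborly spheres. \emph{Math. Ann.}, 388:969--984, 2024.

\bibitem{NZsurvey} I.~Novik and H.~Zheng. Neighborly spheres and transversal numbers. arXiv:2208.02071.

\bibitem{OT} S.~Oppermann and H.~Thomas. Higher-dimensional cluster combinatorics and representation theory. \emph{J. Eur. Math. Soc.}, 14:1679--1737, 2012.

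\bibitem{Padrol} A.~Padrol. Many neighborly polytopes and oriented matroids. \emph{Discrete Comput. Geom.}, 50:865--902, 2013.

\bibitem{PP} S.~A. Papadakis and V.~Petrotou. The characteristic 2 anisotropicity of simplicial spheres. arXiv:2012.09815.

\bibitem{Rambau} J.~Rambau. Triangulations of cyclic polytopes and higher Bruhat orders. \emph{Mathematika}, 44:162--194, 1997.

\bibitem{Stanley} R.~P. Stanley. The number of faces of a simplicial convex polytope. \emph{Adv. Math.}, 35:236--238, 1980.

\bibitem{Yang} Y.~Yang. The Nevo--Santos--Wilson spheres are shellable. arXiv:2305.03186.

\bibitem{Ziegler} G.~M. Ziegler. \emph{Lectures on Polytopes}. Graduate Texts in Mathematics 152. Springer, 1995.

\end{thebibliography}

\end{document}
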